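\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\title[Finite Sidon Sets via Two-Scale Smoothing]{A Sharper Upper Bound for Finite Sidon Sets via Two-Scale Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $F(N)$ for the maximum size of a Sidon set in $\{0,1,\ldots,N-1\}$. We show that
\[
F(N)\le N^{1/2}+\frac{2\sqrt2}{3}N^{1/4}+O(N^{-1/12}).
\]
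The coefficient $2\sqrt2/3=0.94280\ldots$ is smaller than the values $0.94349\ldots$ of Hou and Zhao and $0.94304$ of Carter, O'Bryant, and Tao, and the error term now tends to zero. The same bound, with $gN$ in place of $N$, holds uniformly for sets in which each nonzero difference occurs at most $g$ times. When $N^{4/5}(\log N)^5\le g=o(N)$ we give a matching construction, so that the maximum size is $(gN)^{1/2}+(2\sqrt2/3+o(1))(gN)^{1/4}$. Hence no argument that is uniform in $g$ can lower the coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a finite set $A\subset\Z$, let $r_A(d)$ count the pairs $(a,a')\in A^2$ with $a-a'=d$. Given a positive integer $g$, we call $A$ a \emph{$g$-Golomb ruler} if $r_A(d)\le g$ for all $d\ne0$. The case $g=1$ is that of a \emph{Sidon set}. Put
\[
F_g(N):=\max\bigl\{|A|:A\subset\{0,1,\ldots,N-1\}\text{ is a $g$-Golomb ruler}\bigr\}
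\]
and $F(N):=F_1(N)$.

The leading term of $F(N)$ has been known since the 1940s. The lower bound $F(N)\ge(1-o(1))N^{1/2}$ comes from the work of Singer \cite{Singer}, Bose \cite{Bose}, and Chowla \cite{Chowla}. In the other direction, Erd\H{o}s and Tur\'an \cite{ET} obtained $F(N)\le N^{1/2}+O(N^{1/4})$, and Lindstr\"om \cite{Lindstrom} gave the explicit form
\[
F(N)\le N^{1/2}+N^{1/4}+1.
\]
The true size of the second term is the subject of a prize problem of Erd\H{o}s \cite{Erdos}.

\begin{problem}[Erd\H{o}s]\label{prob:erdos}
Does $F(N)\le N^{1/2}+O_\varepsilon(N^\varepsilon)$ hold for every $\varepsilon>0$?
\end{problem}

The exponent $1/4$ has never been lowered, but its coefficient has. Balogh, F\"uredi, and Roy \cite{BFR} reached $0.998$, O'Bryant \cite{OBryant} reached $0.99703$, and Carter, Hunter, and O'Bryant \cite{CHO} reached $0.98183$. Hou and Zhao \cite{HZ} combined eight smoothing kernels with boundary weights and proved
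\[
F(N)\le N^{1/2}+0.9435N^{1/4}+O(1).
\]
Working in a closely related framework, Carter, O'Bryant, and Tao \cite{COT} showed that a $g$-Golomb ruler with $k\ge\max\{483,g+1\}$ elements in an interval of $N$ integers satisfies
\[
k\le (gN)^{1/2}+0.94304\,(gN)^{1/4}+0.44466.
\]
The last two coefficients were found by numerical optimization.

Our first result lowers the coefficient and removes the constant term. Throughout the paper,
\[
\gamma:=\frac{2\sqrt2}{3}=0.942809\ldots.
\]

\begin{theorem}\label{thm:main}
For all positive integers $g$ and $N$,
\[
F_g(N)\le (gN)^{1/2}+\gamma\,(gN)^{1/4}+O\bigl((gN)^{-1/12}\bigr),
\]
with an absolute implied constant. In particular,
\[
F(N)\le N^{1/2}+\gamma N^{1/4}+O(N^{-1/12}).
\]
\end{theorem}

Equivalently, for $g=1$, a Sidon set with $k$ elements has diameter at least $k^2-\frac{4\sqrt2}{3}k^{3/2}+\frac{16}{9}k-O(k^{5/6})$. Our second result shows that $\gamma$ is the best possible coefficient in the first inequality of Theorem~\ref{thm:main}.

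\begin{theorem}\label{thm:sharp}
If $N\to\infty$ and $N^{4/5}(\log N)^5\le g=o(N)$, then
\[
F_g(N)=(gN)^{1/2}+(\gamma+o(1))\,(gN)^{1/4}.
\]
\end{theorem}

Thus the analogue of Problem~\ref{prob:erdos} has a negative answer for these $g$. It also follows that no choice of parameters in \cite{HZ} or \cite{COT} gives a coefficient below $\gamma$; see Proposition~\ref{prop:barrier}. We do not settle Problem~\ref{prob:erdos} itself, and we do not claim that $\gamma$ is optimal for $g=1$.

The argument has three parts. First, we smooth by a one-sided linear ramp. Its boundary correction is given exactly by a renewal measure, and this yields the coefficient $\gamma$ with constant term $4/9$. Second, the renewal measure has an atom, so a set close to this bound must cluster at both ends of the interval. The clusters obey the difference condition too, and a second kernel at a shorter scale turns this into a saving of $4/9$. Third, we realize the boundary measure by a random set and cancel the fluctuations of its difference counts by modifying it on a short interval.

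The comparison of two estimates for a smoothed energy is due to Erd\H{o}s and Tur\'an, and the use of boundary corrections follows \cite{HZ,COT}. Random sets with a prescribed density were applied to related problems in \cite{CRV,Kravitz}. We also have a recollection, for which we can give no reference, of an informal announcement of the coefficient $\gamma$ with error $O(1)$, based on the same ramp and renewal measure and accompanied by its optimality among kernels. We therefore claim no priority for the first part. The vanishing error term and Theorem~\ref{thm:sharp} rest on the other two.

Section~\ref{sec:boundary} constructs the boundary measure. Section~\ref{sec:smoothing} proves Theorem~\ref{thm:main}, and Section~\ref{sec:construction} proves Theorem~\ref{thm:sharp}. None of the proofs uses a computer calculation.

\section{Exact boundary measure}\label{sec:boundary}

We identify a function on $\R$ with the measure having that density. A tilde denotes reflection in the origin, $\widehat\mu(\xi)=\int e^{-i\xi x}\,d\mu(x)$, $x_+=\max\{x,0\}$, and $\one_+=\one_{[0,\infty)}$. Define
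\[
h(t):=2(1-t)\one_{[0,1]}(t),\qquad f:=h*\widetilde h.
\]
Then $\int h=\int f=1$, the function $f$ vanishes outside $[-1,1]$, and
\[
f(x)=\tfrac43-2|x|+\tfrac23|x|^3\qquad(|x|\le1).
\]

Let $0=S_0,S_1,S_2,\ldots$ be the partial sums of independent uniform variables on $[0,1]$, and let $u$ be the sum of the densities of $S_1,S_2,\ldots$. Thus $\delta_0+u$ is the classical renewal measure \cite[Chapter~XI]{Feller}. Put
\[
\nu:=\tfrac12(\delta_0+u),\qquad v:=\tfrac12u-\one_+,\qquad
\beta:=\nu-\one_+=\tfrac12\delta_0+v.
\]

\begin{lemma}\label{lem:renewal}
We have $h*\nu=\one_+$ and $\beta(\R)=1/3$. The function $v$ has bounded variation, $|v|\le1/2$, and $v(t)=O(e^{-t/3})$ for $t\ge0$.
\end{lemma}

\begin{proof}
For $t\ge0$,
\[
(h*\nu)(t)=\sum_{i\ge0}\mathbb P(S_i\le t<S_{i+1})=1.
\]
The density of $S_i$ at $t\ge0$ is at most $t^{i-1}/(i-1)!$, with equality for $t\le1$. So $u$ is locally bounded and equals $e^t$ on $[0,1]$. For $t>1$ we have $u(t)=\int_{t-1}^tu$, and hence $u'(t)=u(t)-u(t-1)$ almost everywhere. Solving this equation gives
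\[
u(i+1+x)=\int_0^1\bigl(e^x-e^{x-y}\one_{y<x}\bigr)u(i+y)\,dy
\qquad(i=0,1,\ldots;\ 0<x\le1).
\]
The factor in parentheses is a probability density in $y$. It is at least $1-e^{-y}$, which has integral $1/e$. Therefore the closed intervals spanned by the values of $u$ on $(i,i+1]$ are nested, and each has at most $1-1/e<e^{-1/3}$ times the length of the previous one. It follows that $1\le u\le e$ on $[0,\infty)$ and that $u$ is within $O(e^{-t/3})$ of a constant. This constant is $2$ because $h*\nu=\one_+$. The equation for $u'$ now gives bounded variation. Finally,
\[
h*\beta=\one_+-h*\one_+=(1-t)^2\one_{[0,1]},
\]
and integration gives $\beta(\R)=1/3$.
\end{proof}

We attach one copy of $\beta$ to each end of an interval. For $\Lambda>0$, define the finite signed measure
\[
\nu_\Lambda:=\tfrac12(\delta_0+\delta_\Lambda)+\bigl(\one_{[0,\Lambda]}(t)+v(t)+v(\Lambda-t)\bigr)\,dt.
\]
Its total mass is $\Lambda+2/3$, and its total variation outside $[0,\Lambda]$ is $O(e^{-\Lambda/3})$. Part (i) of the next lemma is used for the upper bound, and part (ii) for the construction.

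\begin{lemma}\label{lem:interval}
Let $\Lambda$ be sufficiently large.
\begin{enumerate}
\item[(i)] We have $f*\nu_\Lambda=1$ on $[0,\Lambda]$, and $|f*\nu_\Lambda|\le1$ on $\R$.
\item[(ii)] We have $\nu_\Lambda*\widetilde\nu_\Lambda=\frac12\delta_0+\frac14(\delta_\Lambda+\delta_{-\Lambda})+q_\Lambda$, where the function $q_\Lambda$ satisfies, almost everywhere,
\[
q_\Lambda(x)=(\Lambda-|x|)_++O(1),\qquad q_\Lambda(x)\le\Lambda+O(e^{-\Lambda/7}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f*\nu=\widetilde h*\one_+$ takes values in $[0,1]$ and equals $1$ on $[0,\infty)$. Since
\[
(f*\nu_\Lambda)(x)=(f*\nu)(x)+(f*\nu)(\Lambda-x)-1,
\]
part (i) follows.

For (ii), let $M(x):=\nu([0,x-1])$ for $x\ge1$ and $M(x):=0$ for $x<1$. We claim that
\begin{equation}\label{eq:half-line}
2\bigl(\beta*\widetilde\beta+\beta*\widetilde\one_++\one_+*\widetilde\beta\bigr)-|x|
=\tfrac12\delta_0-M(x)-M(-x).
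\end{equation}
Both sides are tempered distributions, and we compare their Fourier transforms on $\R\setminus\{0\}$. Write $z=i\xi$ and $\Pi(z)=z-1+e^{-z}$. The renewal equation $(\delta_0-\one_{[0,1]})*\nu=\frac12\delta_0$ and the relation $M'=\delta_1*\nu$ give
\[
\widehat\beta+\frac1z=\widehat\nu=\frac{z}{2\Pi(z)},\qquad
\widehat M=\frac{e^{-z}}{2\Pi(z)}.
\]
The transform of $-|x|$ is $2/\xi^2$. So the two sides of \eqref{eq:half-line} have transforms
\[
2|\widehat\nu|^2=\frac{-z^2}{2\Pi(z)\Pi(-z)}
\qquad\text{and}\qquad
\frac{(\Pi(z)-e^{-z})(\Pi(-z)-e^{z})-1}{2\Pi(z)\Pi(-z)}.
\]
These agree, as $(z-1)(-z-1)-1=-z^2$. Hence the two sides differ by a polynomial. By Lemma~\ref{lem:renewal}, both have density $2/3-|x|+o(1)$ as $|x|\to\infty$, so the polynomial is zero and \eqref{eq:half-line} holds.

Expanding the definition of $\nu_\Lambda$ gives
\begin{align*}
\nu_\Lambda*\widetilde\nu_\Lambda={}&(\Lambda-|x|)_++2\beta*\widetilde\beta
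+2\beta([x,x+\Lambda])+2\beta([-x,\Lambda-x])\\
&+(\beta*\beta)(\Lambda+x)+(\beta*\beta)(\Lambda-x).
\end{align*}
The atoms are as stated, and every term after the first has bounded density. This proves the first estimate, which implies the second when $|x|>\Lambda/2$. Suppose that $|x|\le\Lambda/2$. The last two terms are then $O(\Lambda e^{-\Lambda/6})$. Up to errors of the same size, $\beta([x,x+\Lambda])$ and $\beta([-x,\Lambda-x])$ equal $(\beta*\widetilde\one_+)(x)$ and $(\one_+*\widetilde\beta)(x)$. Thus \eqref{eq:half-line} gives $q_\Lambda(x)=\Lambda-M(|x|)+O(e^{-\Lambda/7})$, and $M\ge0$.
\end{proof}

\section{Two-scale smoothing and the upper bound}\label{sec:smoothing}

Let $A\subset\{0,\ldots,N-1\}$ be a $g$-Golomb ruler with $k$ elements. Set
\[
n:=(gN)^{1/2},\qquad T:=\sqrt{2n},\qquad \Delta:=k-n-\tfrac23T.
\]
Since $\frac23T=\gamma\sqrt n$, Theorem~\ref{thm:main} asserts that $\Delta\le O(n^{-1/6})$. We may assume that $n$ is large and that $\Delta\ge0$. All implied constants in this section are absolute.

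\subsection{The smoothing inequality}

Rescale $A$ to $X:=(g/n)A\subset[0,n]$, and let $\mu$ be the counting measure of $X$. Call $W:\R\to\R$ \emph{admissible} if it is even, continuous, integrable, and nonincreasing on $[0,\infty)$. Such a function is nonnegative, and the difference condition gives
\begin{equation}\label{eq:pairs}
\sum_{\substack{x,x'\in X\\x\ne x'}}W(x-x')\le2g\sum_{d\ge1}W(gd/n)\le n\int W.
\end{equation}

We compare $\mu$ with the measure $\lambda(B):=T\nu_{n/T}(B/T)$, which has mass $n+\frac23T$. Explicitly,
\[
\lambda=\frac T2(\delta_0+\delta_n)+\lambda_0,\qquad
\lambda_0(x)=\one_{[0,n]}(x)+v\Bigl(\frac xT\Bigr)+v\Bigl(\frac{n-x}T\Bigr).
\]
For any even, bounded, continuous, integrable $W$, define
\begin{align*}
\cE_W(\mu_1,\mu_2)&:=\iint W(x-x')\,d\mu_1(x)\,d\mu_2(x'),\\
\cJ(W)&:=kW(0)+n\int W-2\cE_W(\mu,\lambda)+\cE_W(\lambda,\lambda).
\end{align*}
Note that $\cJ$ is linear in $W$.

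\begin{lemma}\label{lem:positive}
If $W$ is admissible and $\widehat W\ge0$, then
\[
\cJ(W)\ge\cE_W(\mu-\lambda,\mu-\lambda)\ge0.
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:pairs}. By Fourier inversion, the middle quantity equals $\frac1{2\pi}\int\widehat W\,|\widehat\mu-\widehat\lambda|^2$.
\end{proof}

\subsection{The long kernel}

Let $H(x):=\frac12h(x/T)$ and $K:=H*\widetilde H$, so that $K(x)=\frac T4f(x/T)$. This kernel is admissible, $\widehat K=|\widehat H|^2$, $K(0)=T/3$, and $\int K=n/2$.

\begin{lemma}\label{lem:long}
We have
\begin{equation}\label{eq:long}
\cJ(K)=\frac{4n}9-\Bigl(n-\frac T3\Bigr)\Delta+O(1).
\end{equation}
Moreover, $k=n+O(T)$, and every interval of length $T/4$ contains $O(T)$ points of $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interval}(i), the function $K*\lambda$ equals $n/2$ on $[0,n]$ and is at most $n/2$ in absolute value elsewhere. The total variation of $\lambda$ outside $[0,n]$ is $O(Te^{-T/6})$. Therefore
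\[
\cJ(K)=\frac{kT}3+\frac{n^2}2-nk+\frac n2\Bigl(n+\frac{2T}3\Bigr)+O(1).
\]
Substituting $k=n+\frac23T+\Delta$ and $T^2=2n$ gives \eqref{eq:long}.

Lemma~\ref{lem:positive} now yields $\Delta\le4/9+O(n^{-1/2})$. As $\Delta\ge0$, we obtain $k=n+O(T)$ and
\[
\|H*\mu-H*\lambda\|_2^2\le\cJ(K)=O(n).
\]
If an interval of length $T/4$ contains $m$ points of $X$, then $H*\mu\ge m/2$ on the next interval of the same length. Since $H*\lambda=O(T)$ everywhere, the last display forces $m=O(T)$.
\end{proof}

\subsection{The short kernel}

To cancel the term $4n/9$ in \eqref{eq:long}, we subtract a kernel with almost the same corner at the origin as $K$. Put
\[
s:=\frac43,\qquad R:=n^{1/6},\qquad G(x):=\frac12(s-|x|)e^{-|x|/R},
\]
and
\[
\theta:=\frac{(1-4R/T)^2}{1+s/R}=1-O(n^{-1/6}).
\]

\begin{lemma}\label{lem:difference}
The function $K-\theta G$ is admissible and has nonnegative Fourier transform.
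\end{lemma}

\begin{proof}
Since $0<\theta\le R/(R+s)$ and $R+s\le T$, for $x>0$ we have
\[
-2\theta G'(x)=\theta\,\frac{R+s-x}{R}\,e^{-x/R}
\le\Bigl(1-\frac{x}{R+s}\Bigr)_+\le\Bigl(1-\frac{x^2}{T^2}\Bigr)_+=-2K'(x).
\]
This proves admissibility. With $r=1/R$, the two transforms are
\[
\widehat G(\xi)=\frac{(1+sr)\xi^2-(1-sr)r^2}{(\xi^2+r^2)^2},\qquad
\widehat K(\xi)=\frac1{\xi^2}\left|1-\frac{1-e^{-iT\xi}}{iT\xi}\right|^2.
\]
If $|\xi|\le r/2$, then $\widehat G(\xi)<0\le\widehat K(\xi)$. If $|\xi|>r/2$, then
\[
\widehat K(\xi)\ge\frac{(1-4R/T)^2}{\xi^2}=\theta\,\frac{1+sr}{\xi^2}\ge\theta\,\widehat G(\xi).\qedhere
\]
\end{proof}

The next lemma limits how tightly $X$ can cluster at the endpoints. Define $\psi(x):=(s-x)_++(s-n+x)_+$ for $x\in\R$.

\begin{lemma}\label{lem:cluster}
We have $\displaystyle\frac T2\sum_{x\in X}\psi(x)\le\frac{8n}9+O(n^{3/4})$.
\end{lemma}

\begin{proof}
Let $X'$ be the set of points of $X$ at which $\psi>0$. By Lemma~\ref{lem:long}, $|X'|=O(\sqrt n)$. Put $\varepsilon=n^{-1/4}$ and
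\[
B(t):=\varepsilon^{-1}\bigl|X'\cap[t-\varepsilon/2,t+\varepsilon/2]\bigr|.
\]
Applying \eqref{eq:pairs} with $W(x)=\varepsilon^{-1}(1-|x|/\varepsilon)_+$ gives
\[
\|B\|_2^2=\sum_{x,x'\in X'}W(x-x')\le\frac{|X'|}{\varepsilon}+n=n+O(n^{3/4}).
\]
By the convexity of $\psi$ and the Cauchy--Schwarz inequality,
\[
\sum_{x\in X'}\psi(x)\le\int_{-\varepsilon/2}^{n+\varepsilon/2}\psi B
\le\Bigl(\frac23\Bigl(s+\frac\varepsilon2\Bigr)^3\Bigr)^{1/2}\|B\|_2.
\]
Multiply by $T/2=\sqrt{n/2}$ and use $(s^3/3)^{1/2}=8/9$.
\end{proof}

\begin{lemma}\label{lem:short}
We have $\cJ(G)\ge4n/9-O(n^{5/6})$.
\end{lemma}

\begin{proof}
Write $I:=\int G=O(R^2)$ and $m(x):=\min\{x,n-x\}$. Lemma~\ref{lem:renewal} gives $\lambda_0(x)-1=O(e^{-m(x)/(3T)})$ for all real $x$; outside $[0,n]$ this only uses that $\lambda_0$ is bounded. The function $m$ is $1$-Lipschitz, and $\int|G(t)|e^{|t|/(3T)}\,dt=O(R^2)$. Hence
\[
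(G*\lambda_0)(x)=I+O\bigl(R^2e^{-m(x)/(3T)}\bigr)\qquad(0\le x\le n),
\]
while $G*\lambda_0=O(R^2)$ on all of $\R$. By Lemma~\ref{lem:long}, $\sum_{x\in X}e^{-m(x)/(3T)}=O(T)$ and $k=n+O(T)$. Separating the atoms of $\lambda$ from $\lambda_0$, we obtain
\begin{align*}
\cE_G(\mu,\lambda)&=\frac T2\sum_{x\in X}\bigl(G(x)+G(n-x)\bigr)+nI+O(TR^2),\\
\cE_G(\lambda,\lambda)&=\frac{T^2}2G(0)+nI+O(TR^2).
\end{align*}
The terms $nI$ cancel in $\cJ(G)$. Also $G(0)=s/2$, and $G(x)+G(n-x)\le\psi(x)/2$ on $[0,n]$. Therefore
\[
\cJ(G)\ge sn-\frac T2\sum_{x\in X}\psi(x)-O(TR^2).
\]
Since $TR^2=O(n^{5/6})$ and $s-8/9=4/9$, Lemma~\ref{lem:cluster} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:positive} and~\ref{lem:difference} give $\cJ(K)\ge\theta\cJ(G)$. By Lemmas~\ref{lem:long} and~\ref{lem:short},
\[
\frac{4n}9-\Bigl(n-\frac T3\Bigr)\Delta\ge\frac{4n}9-O(n^{5/6}).
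\]
Thus $\Delta=O(n^{-1/6})=O((gN)^{-1/12})$.
\end{proof}

\section{Matching construction and optimality of the coefficient}\label{sec:construction}

Theorem~\ref{thm:sharp} will follow from the proposition below. In this section asymptotic notation refers to $w\to\infty$ and is uniform in the difference $d$. For finitely supported real functions on $\Z$, write
\[
(Y\star Z)(d):=\sum_xY(x)Z(x+d).
\]

\begin{proposition}\label{prop:construction}
Let $w$ be a positive integer, and let $\ell\sim w^2$ be a multiple of $w$. Suppose that $pw$ is an integer, that $p\to0$, and that $pw^{1/5}/(\log w)^2\to\infty$. Put $n:=p\ell$. Then there is a set $A\subset\{0,\ldots,\ell+w-1\}$ with
\[
|A|=n+(\gamma+o(1))\sqrt n,\qquad \max_{d\ne0}r_A(d)\le pn+o(p\sqrt n).
\]
\end{proposition}

The proof occupies the next four subsections. It uses the parameters
\[
\kappa:=p\sqrt n,\qquad \tau:=\frac{\sqrt{2n}}p,\qquad
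D:=\Bigl\lceil\frac{w\log w}p\Bigr\rceil,\qquad
L:=w\Bigl\lfloor\frac{n}{w(\log w)^2}\Bigr\rfloor.
\]
We may ignore errors of size $o(\kappa)$ in $r_A$. For large $w$,
\[
p^2\tau=\sqrt2\,\kappa,\qquad \kappa\sim p^{3/2}w\ge w^{7/10},\qquad
w\le\tau\le D\le w^{6/5},\qquad L\ge w^{9/5}.
\]
Divide $\{0,\ldots,\ell+w-1\}$ into consecutive \emph{blocks} of length $w$. Let $\Omega$ consist of the first $2L$ and the last $2L$ of these integers, and call the blocks outside $\Omega$ \emph{inner}. An event is \emph{likely} if it fails with probability $O(w^{-20})$. At each stage we impose $O(w^4)$ likely events, so they can be made to hold together.

\subsection{The mean profile}

\begin{lemma}\label{lem:profile}
There are an absolute constant $C_0$ and a function $\rho:\Z\to[0,1]$, supported in $[0,\ell+w)$, with the following properties.
\begin{enumerate}
\item[(i)] $\sum\rho=n+\gamma\sqrt n+o(1)$ and $\|\rho-p\one_{[0,\ell+w)}\|_1=O(\sqrt n)$.
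\item[(ii)] $\rho=p$ on $[L,\ell+w-L)$, and $\rho\le2p$ outside the first and last blocks.
\item[(iii)] For $1\le d<\ell+w$,
\[
(\rho\star\rho)(d)\le pn+\frac nw\Bigl(1-\frac dw\Bigr)_+-\frac{p^2}2(d-C_0\tau)_++O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\ell/\tau=\sqrt{n/2}$ and $\sigma(B):=p\tau\,\nu_\Lambda(B/\tau)$. This measure has mass $n+\gamma\sqrt n$, with atoms of mass $\sqrt{n/2}$ at $0$ and $\ell$. By Lemma~\ref{lem:interval}(ii), $\sigma*\widetilde\sigma$ is the sum of $n\delta_0+\frac n2(\delta_\ell+\delta_{-\ell})$ and a function that is at most
\[
\min\bigl\{pn+o(1),\ p^2(\ell-|x|)_++O(p^2\tau)\bigr\}.
\]
Put $P:=\sigma*w^{-1}\one_{[0,w]}$. Then $P*\widetilde P$ is the convolution of $\sigma*\widetilde\sigma$ with $w^{-1}(1-|x|/w)_+$. At a point $1\le d<\ell+w$, the atom at $0$ contributes $\frac nw(1-d/w)_+$. The absolutely continuous part contributes at most $pn-p^2(d-C_0\tau)_++o(1)$ for a suitable $C_0$. The atom at $\ell$ contributes only if $d>\ell-w$, and then at most $n/w=o(p^2d)$. Hence $P*\widetilde P$ satisfies the bound in (iii).

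Now change the density of $\sigma$ to $0$ outside $[0,\ell]$ and to $p$ on $[L/2,\ell-L/2]$. By the exponential decay of $v$, this changes $P$ by $o(1)$ in $L^1$. The new density lies in $[0,2p]$, and each atom contributes $\sqrt{n/2}/w=O(\sqrt p)$ to $P$. So the new $P$ takes values in $[0,1]$ and has total variation $O(1)$ as a function. Define $\rho(x):=\int_x^{x+1}P$. Properties (i) and (ii) follow from the construction and the integrability of $v$. The step function $\rho(\lfloor t\rfloor)$ differs from the original $P$ by $O(1)$ in $L^1$, and both functions are bounded. Their autocorrelations therefore differ by $O(1)$, which gives (iii).
\end{proof}

\subsection{Sampling the inner blocks}

The triangular term in Lemma~\ref{lem:profile}(iii) comes from the endpoint clusters. We offset it by fixing the number of points in every inner block.

In each inner block, independently, choose a uniformly random subset of size $pw$. Let $Y$ be the indicator of the chosen points on the inner blocks, and let $Y=\rho$ elsewhere. Then $y:=Y-\rho$ is supported on the inner blocks, has mean zero, sums to zero on each block, and satisfies $\|y\|_2^2\le n$. Put
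\[
\omega:=y\star y-\E(y\star y),\qquad c(d):=V(d)\,\omega(d),
\]
where $V(d):=2(1-|d|/(2D))_+-(1-|d|/D)_+$. Thus $0\le V\le1$, and $V=1$ on $[-D,D]$. The function $c$ is real and even, and so is $\widehat c(\xi)=\sum_dc(d)e^{-id\xi}$.

\begin{lemma}\label{lem:sampling}
The subsets can be chosen so that
\begin{equation}\label{eq:first-stage}
(Y\star Y)(d)\le pn-\frac{p^2}2(d-C_0\tau)_++c(d)+o(\kappa+p^2d)
\qquad(1\le d<\ell+w)
\end{equation}
and
\begin{equation}\label{eq:spectrum}
S:=\max_{\xi\in(2\pi/L)\Z}|\widehat c(\xi)|=O\bigl(p^{1/2}w^{3/2}(\log w)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We start with a tail bound. Let $Q$ be a random $pw$-subset of a block $B$, and let $\alpha$ be a real function. Maclaurin's inequality gives
\[
\E\prod_{x\in Q}e^{\alpha(x)}\le\Bigl(\frac1w\sum_{x\in B}e^{\alpha(x)}\Bigr)^{pw}
\le\exp\Bigl(p\sum_{x\in B}(e^{\alpha(x)}-1)\Bigr).
\]
Hence $\E\exp(t\sum\alpha y)\le\exp(pt^2\|\alpha\|_2^2)$ whenever $|t|\,\|\alpha\|_\infty\le1$. By Markov's inequality, for each fixed $\alpha$ it is likely that
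\begin{equation}\label{eq:linear}
\sum_x\alpha(x)y(x)=O\bigl(\|\alpha\|_2\sqrt{p\log w}+\|\alpha\|_\infty\log w\bigr).
\end{equation}

To prove \eqref{eq:first-stage}, write
\[
Y\star Y=\rho\star\rho+\E(y\star y)+(\rho\star y+y\star\rho)+(\omega-c)+c.
\]
Two distinct sites of an inner block have covariance $-p(1-p)/(w-1)$, and there are $(1+O(p))\ell/w$ inner blocks. So for $d\ge1$,
\[
\E(y\star y)(d)=-\frac nw\Bigl(1-\frac dw\Bigr)_++O\Bigl(\frac{pn}w\Bigr).
\]
The error is $O(\sqrt p\,\kappa)=o(\kappa)$.

Next consider $\sum_x\rho(x\pm d)y(x)$. Split $\rho$ into $p\one_{[0,\ell+w)}$ and a remainder. Since $y$ sums to zero on each block, the first part contributes on at most two blocks. By Lemma~\ref{lem:profile}(i), the remainder has squared $\ell^2$ norm $O(\sqrt n)=O(w)$. Thus \eqref{eq:linear} shows that these sums are likely to be $O(\sqrt{w\log w})=o(\kappa)$.

The term $(\omega-c)(d)$ vanishes for $d\le D$. For $d>D$ its absolute value is at most $|(y\star y)(d)|$. If $x$ is in block number $i$, then $x+d$ is in block number $i+r$, where $r\ge1$ takes one of two values. Sort the products $y(x)y(x+d)$ by $r$ and by the parity of $\lfloor i/r\rfloor$. Within each of the four classes, no block contains both a first factor and a second factor. Conditioning on the blocks of the second factors and applying \eqref{eq:linear}, we find that it is likely that
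\[
(y\star y)(d)=O\bigl(\sqrt{pn\log w}\bigr)=O\bigl(pw\sqrt{\log w}\bigr)=o(p^2d).
\]
Together with Lemma~\ref{lem:profile}(iii), these estimates give \eqref{eq:first-stage}.

For \eqref{eq:spectrum}, fix $\xi$ and $m\in\{D,2D\}$. We have
\[
\Phi_m:=\sum_d\Bigl(1-\frac{|d|}m\Bigr)_+(y\star y)(d)e^{-id\xi}=\frac1m\sum_{t\in\Z}U_t,
\quad U_t:=\Bigl|\sum_{t<x\le t+m}y(x)e^{-ix\xi}\Bigr|^2.
\]
By \eqref{eq:linear}, it is likely that $U_t\le Cpm\log w$ for an absolute constant $C$. Truncate $U_t$ at this level. Since $U_t\le m^2$, this changes its mean by $O(m^2w^{-20})$. In each residue class of $t$ modulo $2m$ the variables $U_t$ are independent, because $m\ge w$, and only $O(w^2/m)$ of them are not identically zero. By Hoeffding's inequality, the sum of the truncated variables in a class is likely to be within $O(pw\sqrt m(\log w)^{3/2})$ of its mean. When all these events hold, summing over the classes gives
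\[
\Phi_m-\E\Phi_m=O\bigl(pw\sqrt D(\log w)^{3/2}\bigr)=O\bigl(p^{1/2}w^{3/2}(\log w)^2\bigr).
\]
Finally, $\widehat c(\xi)=2(\Phi_{2D}-\E\Phi_{2D})-(\Phi_D-\E\Phi_D)$, and there are only $L$ frequencies to consider.
\end{proof}

\subsection{Cancelling the fluctuations}

Fix $Y$ as in Lemma~\ref{lem:sampling}. The term $c(d)$ may be much larger than $\kappa$. We remove it by adding a small function whose autocorrelation away from zero is close to $-c$. Random signs keep this function small, as in the work of Salem and Zygmund \cite{SZ}.

\begin{lemma}\label{lem:repair}
There is a real function $\varphi$ supported on $[L,2L)$, with $\|\varphi\|_\infty=o(p)$ and $\sum\varphi=o(\sqrt n)$, such that $Z:=Y+\varphi$ satisfies
\[
(Z\star Z)(d)\le pn+o(\kappa)\qquad(1\le d<\ell+w).
\]
\end{lemma}

\begin{proof}
Let $\xi$ run over the $L$ multiples of $2\pi/L$ modulo $2\pi$. Choose uniform random signs $\varepsilon_\xi$, independent apart from the condition $\varepsilon_{-\xi}=\varepsilon_\xi$. Set
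\[
\varphi(x):=\frac1L\sum_\xi\varepsilon_\xi\sqrt{S-\widehat c(\xi)}\;e^{ix\xi}\qquad(L\le x<2L),
\]
and $\varphi=0$ elsewhere. This function is real. For real $\alpha$, the sum $\sum\alpha\varphi$ is a linear combination of independent signs. By Parseval's identity, the squares of its coefficients add up to at most $4S\|\alpha\|_2^2/L$. So it is likely that $|\sum\alpha\varphi|\le\eta\|\alpha\|_2$, where
\[
\eta^2=O\Bigl(\frac{S\log w}L\Bigr)=O\Bigl(\frac{(\log w)^5}{\sqrt{pw}}\Bigr)=o(p^2).
\]
The last step is the assumed lower bound on $p$. Apply this with $\alpha$ equal to the indicator of a point, to $\one_{[L,2L)}$, and to each relevant translate of $Y$. Since $L\le n$ and $\|Y\|_2^2\le\sum Y=O(n)$, some choice of signs gives
\[
\|\varphi\|_\infty=o(p),\qquad \sum\varphi=o(\sqrt n),\qquad
\|Y\star\varphi+\varphi\star Y\|_\infty=o(\kappa).
\]

Regard $\varphi$ as a function on $\Z/L\Z$. The squared modulus of its Fourier transform is $S-\widehat c$. As $c$ is supported in $(-2D,2D)$ and $L>4D$, the cyclic autocorrelation of $\varphi$ equals $-c(d)$ for $1\le d\le L/2$. It differs from $(\varphi\star\varphi)(d)$ by $d$ products, each of size $o(p^2)$. For $d>L/2$ we have $c(d)=0$ and $|(\varphi\star\varphi)(d)|\le L\|\varphi\|_\infty^2$. In both cases,
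\[
(\varphi\star\varphi)(d)=-c(d)+o(p^2d).
\]
Adding these estimates to \eqref{eq:first-stage} gives
\[
(Z\star Z)(d)\le pn-\frac{p^2}2(d-C_0\tau)_++o(\kappa+p^2d).
\]
If $d\le2C_0\tau$, then $p^2d=O(\kappa)$. If $d>2C_0\tau$, the negative term absorbs $o(p^2d)$.
\end{proof}

\subsection{Rounding and completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Since $Y=p$ on the support of $\varphi$, the function $Z$ takes values in $[0,1]$. Outside $\Omega$ it takes values in $\{0,1\}$. Put each $x$ into $A$ independently with probability $Z(x)$.

On $\Omega$ we have $Z\le2p$, apart from the first and last blocks, and each inner block has total weight $pw$. Thus $Z$ has sum $O(pL)$ over any interval of length $2L$. In particular, $|A|$ has variance $O(pL)$, and its mean is $n+(\gamma+o(1))\sqrt n$. By Bernstein's inequality, $|A|$ is likely to be within $O(\sqrt{pL\log w})=o(\sqrt n)$ of this mean.

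For $d\ge1$, the mean of $r_A(d)=\sum_x\one_A(x)\one_A(x+d)$ is $(Z\star Z)(d)$. Splitting by the parity of $\lfloor x/d\rfloor$ gives two sums of independent Bernoulli variables. A term is random only if $x$ or $x+d$ lies in $\Omega$. So each sum has variance at most
\[
\sum_{x\in\Omega}Z(x)\bigl(Z(x+d)+Z(x-d)\bigr)=O(w+p^2L)=O(p^2L).
\]
By Bernstein's inequality, $r_A(d)$ is likely to be within $O(p\sqrt{L\log w})=o(\kappa)$ of its mean. Lemma~\ref{lem:repair} now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is contained in Theorem~\ref{thm:main}. For the lower bound, fix $\varepsilon>0$, and put $n_0=\sqrt{gN}$ and $p_0=(1-\varepsilon n_0^{-1/2})\sqrt{g/N}$. Choose
\[
j=\lfloor\sqrt g\rfloor,\qquad w=\lceil j/p_0\rceil,\qquad p=j/w,\qquad
\ell=w\bigl(\lfloor N/w\rfloor-1\bigr).
\]
Then $w\sim\sqrt N$, $(1-1/w)p_0\le p\le p_0$, and $N-2w\le\ell\le N-w$. The assumptions on $g$ imply those of Proposition~\ref{prop:construction}. Since $g=o(n_0)$,
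\[
n=p\ell=n_0-\varepsilon\sqrt{n_0}+O(\sqrt g)=n_0-(\varepsilon+o(1))\sqrt{n_0}.
\]
We obtain a set $A\subset\{0,\ldots,N-1\}$ of size $n_0+(\gamma-\varepsilon+o(1))\sqrt{n_0}$. For large $N$ and all $d\ne0$,
\[
r_A(d)\le p^2\ell\bigl(1+o(n^{-1/2})\bigr)
\le g\bigl(1-\varepsilon n_0^{-1/2}\bigr)^2\bigl(1+o(n_0^{-1/2})\bigr)\le g.
\]
As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Limits of the numerical frameworks}

We use the terminology of \cite{HZ} and \cite{COT} in this subsection only. The latter paper also proves lower bounds for its own framework.

\begin{proposition}\label{prop:barrier}
Every feasible kernel--boundary system of \cite{HZ}, with kernel energy $a$ and boundary cost $b$, has $ab\ge8/9$. Every WT-triple $(\upsilon,\alpha,\beta)$ of \cite{COT} has $\alpha\beta\ge8/9$.
\end{proposition}

\begin{proof}
Take $g=\lfloor N^{9/10}\rfloor$, $n=\sqrt{gN}$, and $k=F_g(N)$. Theorem~\ref{thm:sharp} gives
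\begin{equation}\label{eq:test}
k^2=n^2+(2\gamma+o(1))n^{3/2}.
\end{equation}
In the derivation of the main inequality of \cite[Section~2]{HZ}, the Sidon property enters only through the upper bound $1+a(k-1)/H$ for the energy. For a $g$-Golomb ruler the same count gives $g+a(k-g)/H$. Hence $k^2\le(N+bH)(g+ak/H)$ whenever the scale $H=o(N)$ is a multiple of the length of the kernel vectors. Choosing $H\sim\sqrt{a/b}\,n^{3/2}/g$ gives $k^2\le n^2+(2\sqrt{ab}+o(1))n^{3/2}$.

By \cite[Theorem~2.3]{COT}, if $k\ge g+1$ and $k\ge4(1+\upsilon\sqrt{\beta/\alpha})^2$, then
\[
gN\ge k^2\left(\frac1{1+(k-g)k^{-3/2}\sqrt{\alpha\beta}}-\frac{\sqrt{\alpha\beta}}{\sqrt k}\right)
\ge k^2-2\sqrt{\alpha\beta}\,k^{3/2}.
\]
Comparing each estimate with \eqref{eq:test} proves the proposition.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:sharp} identify $2\sqrt2/3$ as the least second-order coefficient valid for all $g$-Golomb rulers. The upper bound uses the difference condition only through \eqref{eq:pairs}. It therefore applies equally to finite sets of reals whose $i$th smallest positive difference, counted with multiplicity, is at least $i$ for every $i$.

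The exponent $4/5$ comes from the correction interval, which must be long enough for $\varphi$ to be small and short enough for the final rounding to be harmless. We do not know how slowly $g$ may grow before Theorem~\ref{thm:sharp} fails.

Problem~\ref{prob:erdos} is still open. Any further reduction of the coefficient for Sidon sets must use a property that $g$-Golomb rulers lose when $g$ is large.

\end{document}
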